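# On the Undecidability of Determinization for Real-Weighted Max-Plus Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** It was recently shown that one can decide whether a max-plus automaton with integer weights has a deterministic equivalent. The problem was posed for real weights, and in its main application the weights are logarithms of probabilities. We prove that in this setting it is undecidable, already for automata with two states. This holds for weights in $\mathbb Z[\theta]$, where $\theta$ is any real algebraic integer of degree at least $100$. It also holds for logarithms of rationals, that is, for the max-times (Viterbi) semiring over $\mathbb Q$. We obtain the same conclusion for equivalence to an unambiguous automaton, for $k$-delay determinization with a given $k$, and for the termination of Mohri's algorithm. The proof builds a finite system of interval translations that simulates itself at ever smaller scales, until a given Turing machine halts.

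## 1 Introduction

**Weighted automata.** A max-plus automaton is a finite automaton whose transitions carry numbers. It maps a word to the largest total weight of an accepting run. In speech and language processing the weights are logarithms of probabilities, and the automaton computes the score of the most likely path [Moh97]. In the theory of discrete event systems they are durations [Gau95]. In both cases the natural domain of weights is $\mathbb R$.

**Determinization problem.** Some max-plus automata have no deterministic equivalent, and the determinization problem asks whether a given one does. Mohri [Moh97] and Klimann, Lombardy, Mairesse and Prieur [KLMP04] studied it over the reals, and solved it for unambiguous and for finitely ambiguous automata respectively. Kirsten and Lombardy [KL09] treated polynomially ambiguous automata. For integer weights, Filiot, Jecker, Lhote, Pérez and Raskin [FJLPR17] showed that determinizability is equivalent to determinizability with some bounded delay $k$, and that the latter is decidable when $k$ is given.

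Almagor, Arbel and Sheinvald then proved that the problem is decidable for all automata with integer weights [AAS25], with primitive recursive complexity [AAS26a]. They also showed how to decide equivalence to an unambiguous automaton [AAS26b].

**Real weights.** By scaling, these results cover rational weights. They do not cover rational *probabilities*, since $\ln\frac12$ and $\ln\frac13$ are incommensurable. They rest on the fact that a bounded difference between two runs can take only finitely many values. The importance of rationality in such arguments was already pointed out by Gaubert [Gau95, Gau96].

**Example 1.** Take $W\ge0$, two states $0,1$ that are both initial and final, and two letters with weight matrices
$$a:\begin{pmatrix}0&0\\1-W&1\end{pmatrix},\qquad b:\begin{pmatrix}0&0\\-\sqrt2-W&-\sqrt2\end{pmatrix}.$$
Let $x$ be the best weight reaching state $1$ minus the best weight reaching state $0$. Then $a$ acts as $x\mapsto\min(x+1,W)$ and $b$ as $x\mapsto\max(x-\sqrt2,0)$. A deterministic equivalent must remember $x$, because a long block of $b$'s lowers the output by exactly $x$.

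If $W\ge1+\sqrt2$, the letters can move $x$ along an irrational rotation of a circle of length $1+\sqrt2$. So $x$ takes infinitely many values, although it is bounded. If $W<1+\sqrt2$, the circle has a hole, which the rotation hits within a bounded number of steps. So every sufficiently long word resets $x$, and the automaton is determinizable.

**Contributions.** We show that the determinization problem for real weights has a negative answer.

**Theorem 1.** *Let $G$ be one of the following groups:*

- *(a) $\mathbb Z[\theta]$, where $\theta$ is any fixed real algebraic integer of degree at least $100$;*
- *(b) $\ln\mathbb Q_{>0}=\{\ln r: r\in\mathbb Q_{>0}\}$.*

*From a Turing machine $\mathcal T$ one can compute a two-state max-plus automaton $\mathcal N$ with weights in $G$ such that:*

- *if $\mathcal T$ halts, then $\mathcal N$ is determinizable;*
- *if $\mathcal T$ does not halt, then $\mathcal N$ is not equivalent to any unambiguous automaton.*

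*Hence determinizability and equivalence to an unambiguous automaton are both undecidable over $G$.*

After exponentiation, case (b) involves no irrational numbers: determinizability is undecidable over $(\mathbb Q_{\ge0},\max,\times)$. The number of states is optimal, because a one-state automaton is deterministic. Our automata have all transitions present and all states initial and final. With integer weights, every such automaton is determinizable. Section 5 derives further undecidability results, including one for the $k$-delay problem of [FJLPR17].

**Techniques.** A determinizable automaton must behave well on all words, including those that simulate a machine incorrectly. We therefore keep the computation out of the input word and store it in the weights.

As in Example 1, a two-state automaton moves a real number by translations inside bounded windows. We build a system with three windows of rapidly decreasing size. The translations inside the widest window form a subset-sum instance. Its solutions, seen as translations between the two narrower windows, form the next system of the same kind. The two endpoints of the widest window are reused as the endpoints of a new narrowest one. This renormalization goes on forever exactly when $\mathcal T$ does not halt (Section 3).

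The process needs smaller and smaller numbers, and it must produce them itself as integer combinations of the original weights. They come from Dirichlet's principle in case (a), and from Hermite–Padé approximation of logarithms in case (b) (Section 4).

**Other related works.** Equivalence of max-plus automata [Kro94] and register minimization [AAS26b] are undecidable over the integers. Determinizability over the field $(\mathbb Q,+,\times)$ is decidable [BS23].

Our construction borrows several ideas. Self-simulation with a growing zoom factor is due to Gács [Gác01] and to Durand, Romashchenko and Shen [DRS12]. Renormalization of interval translations appears in the work of Boshernitzan and Kornfeld [BK95]. Packing constraints into the digits of one number goes back to Karp [Kar72], and was used for bounded one-counter automata by Fearnley and Jurdziński [FJ15]. The linear forms of Section 4.3 are of a classical kind (see Rhin and Toffin [RT86]), and we prove what we need about them.

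## 2 Preliminaries

Throughout, $G$ is an additive subgroup of $\mathbb R$ whose elements have finite representations on which addition, negation and comparison are computable. Both groups of Theorem 1 are of this kind. For a vector or a matrix, $\|\cdot\|$ is the largest absolute value of an entry. Halting always refers to the empty input.

**Automata.** An automaton $\mathcal N=(Q,I,\Sigma,\Delta,w,F)$ is a finite automaton with a weight function $w:\Delta\to\mathbb R$. The value of a run is the sum of its weights, and $[\![\mathcal N]\!](\alpha)$ is the largest value of an accepting run on $\alpha$. Two automata are *equivalent* if they define the same partial function. An automaton is *unambiguous* if each word has at most one accepting run. It is *determinizable* if it is equivalent to a deterministic automaton. Our results do not depend on whether the equivalent automaton may use all real weights or only those in $G$.

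Following [FJLPR17], $\mathcal N$ is *$k$-delay determinizable* if it has a deterministic equivalent $\mathcal D$ with the following property. On each accepted word, some maximal accepting run of $\mathcal N$ stays within $k$ of the run of $\mathcal D$ on every prefix.

**Clamp automata.** A *clamp automaton* with bound $B>0$ has states $0$ and $1$, both initial and final. Each letter is assigned a triple $(t,a,b)$ with $-B\le a\le b\le B$, and has the weight matrix
$$\begin{pmatrix}0&a\\t-b&t\end{pmatrix},$$
whose rows are indexed by source states. The alphabet contains letters $\top$ and $\bot$ with triples $(0,B,B)$ and $(0,-B,-B)$.

Let $c_i(\alpha)$ be the largest value of a run on $\alpha$ that ends in state $i$. The *offset* of $\alpha$ is $x(\alpha)=c_1(\alpha)-c_0(\alpha)$. A letter with triple $(t,a,b)$ changes the offset $x$ into
$$\max(a,x+t)-\max(0,x+t-b)=\min(b,\max(a,x+t)).\tag{1}$$
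In particular all offsets lie in $[-B,B]$. Hence $[\![\mathcal N]\!](\alpha\bot)=c_1(\alpha)+B$ and $[\![\mathcal N]\!](\alpha\top)=c_0(\alpha)+B$, so that
$$x(\alpha)=[\![\mathcal N]\!](\alpha\bot)-[\![\mathcal N]\!](\alpha\top).\tag{2}$$

**Lemma 1.** *A clamp automaton with finitely many offsets is $B$-delay determinizable. A clamp automaton with infinitely many offsets has no unambiguous equivalent.*

*Proof.* The change of $\max(c_0,c_1)$ caused by a letter depends only on that letter and on the current offset. If there are finitely many offsets, we take them as states and these changes as weights. This gives a deterministic equivalent. The prefix on $\beta$ of a maximal run has value $c_0(\beta)$ or $c_1(\beta)$, so the delay is at most $B$.

Conversely, let $\mathcal U$ be an unambiguous equivalent with $n$ states, and let $|\alpha|\ge n^2$. The accepting runs of $\mathcal U$ on $\alpha\bot$ and on $\alpha\top$ both cycle on some common non-empty factor of $\alpha$. Let $\delta$ be the difference between the weights of these two cycles. By (2) and unambiguity, each further copy of the factor adds $\delta$ to the offset. Offsets are bounded, so $\delta=0$, and deleting the factor preserves the offset. Thus every offset is attained by a word of length less than $n^2$. ∎

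**Interval systems.** An *interval system* over $G$ is a finite directed multigraph. Each edge has a weight in $G$, and each vertex $v$ has a *window* $J_v=(-r_v,r_v)$ with $0<r_v\in G$.

Let $\pi$ be a non-empty path through the vertices $v_0,\dots,v_n$, with edge weights $t_1,\dots,t_n$. Its *weight* is $t_1+\dots+t_n$. Its *domain* is the open interval
$$\{x : x+t_1+\dots+t_i\in J_{v_i}\text{ for all }0\le i\le n\},$$
and its *width* is the length of its domain. We call the numbers $x+t_1+\dots+t_i$ the *positions* along $\pi$. The path is *feasible* if its domain is non-empty.

The system is *mortal* if its feasible paths have bounded length. It is *pinched* if it has feasible paths of arbitrarily small width.

**Proposition 2.** *From an interval system $S$ over $G$ one can compute a clamp automaton with weights in $G$. It has finitely many offsets if $S$ is mortal, and infinitely many if $S$ is pinched.*

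*Proof.* Choose $o_v,B\in G$ such that the intervals $o_v+J_v$ are pairwise disjoint and contained in $[-B,B]$. Besides $\top$ and $\bot$, there is one letter for each feasible edge. An edge from $v$ to $v'$ with weight $t$ gets the triple $(t+o_{v'}-o_v,a,b)$, where $a<b$ are the endpoints of $o_{v'}+(J_{v'}\cap(J_v+t))$.

For a non-empty word $\beta$, let $\varphi_\beta:\mathbb R\to\mathbb R$ be the composition of the maps (1) along $\beta$. Let $U_\beta$ be the set of starting points for which, at every step, the translated point lies strictly between $a$ and $b$. The map $\varphi_\beta$ is continuous and piecewise affine. It has slope $1$ on $U_\beta$ and slope $0$ at all but finitely many other points. If $\beta$ spells a path of $S$, then $U_\beta$ is a translate of the domain of that path and lies in $[-B,B]$. Otherwise $U_\beta$ is empty.

If no path of length $L$ is feasible, then $\varphi_\beta$ is constant whenever $|\beta|=L$. The offset of a word is then determined by its last $L$ letters.

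In all cases, $x(\top\beta)-x(\bot\beta)=\varphi_\beta(B)-\varphi_\beta(-B)$ is the length of $U_\beta$. So if $S$ is pinched, distinct offsets come arbitrarily close to each other. ∎

## 3 A self-simulating interval system

In this section we reduce the halting problem to a question about interval systems. The reduction needs a way to produce small elements of $G$ from small elements of $G$, which we now describe.

**Supplies.** A *supply* in $G$ consists of the following data, for all $k$ from some $k_0$ on:

- a positive *unit* $u_k\in G$;
- a finite set $K_k$ of positive integers, called *names*;
- a *value* $\mathrm{val}(g)\in G$ for each name $g$, independent of $k$;
- a relation $\mathrm{Rule}(k,g,g',g'',e)$, decidable in polynomial time on binary inputs.

We require that the names in $K_k$ have at most $\ell_k=\lceil\log_2k\rceil^c$ bits, for a constant integer $c\ge2$, and that the following conditions hold.

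- **(S1)** $K_{k+1}$ is the set of all $g$ such that $\mathrm{Rule}(k,g,g',g'',e)$ holds for some $g',g''\in K_k$ and $0\le e\le k$. In every such instance, $\mathrm{val}(g)=\mathrm{val}(g')+2^e\,\mathrm{val}(g'')$.
- **(S2)** $|\mathrm{val}(g)|\le4^{-k}u_k$ for all $g\in K_k$.
- **(S3)** $K_k$ contains a fixed name $\mathsf{nil}$ of value $0$. For all $k<i\le k+4$ and $0\le p\le7i$, it also contains names of values $\pm2^pu_i$. These names are computable in polynomial time from the sign, $p$ and $i$.

Given the finite data at time $k_0$, all later sets $K_k$, values and units are computable.

**Theorem 2.** *Suppose that $G$ has a supply. From a Turing machine $\mathcal T$ one can compute an interval system over $G$ with three vertices, which is mortal if $\mathcal T$ halts and pinched otherwise.*

### 3.1 The construction

We define a system $S_k$ for every large $k$. Its vertices are the integers $k$, $k+1$ and $k+2$, and the window of a vertex is the same in all systems that contain it. The definition depends on $\mathcal T$ and on a deterministic one-tape machine $\mathcal W$, which we choose at the end of this subsection.

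**Queries.** A *query of level $k$* is a bit string with fields
$$(a,\ a',\ h_1,\dots,h_n,\ g',\ g'',\ e,\ \tau),\qquad n=10\ell_{k+1}.$$
The fields $a$ and $a'$ are single bits, $\tau$ has $10\ell_{k+1}$ bits, and every other field has $\ell_k$ bits. A query will describe how to assemble one edge $\tau$ of $S_{k+1}$ from values in $K_k$.

Let $C_k$ be the Cook–Levin tableau circuit that takes a query $z$ and tests whether $\mathcal W$ accepts $(\mathcal W,\mathcal T,k,z)$ within $\lfloor k^{1/3}\rfloor$ steps. We use gates of fan-in and fan-out at most two, and each input bit enters on a single wire. For fixed $\mathcal W$, the circuit has $O(k^{2/3})$ gates. It is a regular array of blocks, so its size, and the type and wires of any given gate, are computable in time polynomial in $|\mathcal W|+|\mathcal T|+\log k$.

**Cells.** The *cells* of level $k$, numbered $1,\dots,m$, are:

- the gates of $C_k$;
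- one cell for each bit of $\tau$;
- one *name cell* for each of the fields $h_1,\dots,h_n,g'$;
- one *power cell* for the pair of fields $(g'',e)$.

A gate reads its input wires and writes its output wires. Every other cell writes the wires of its part of the query. The wires of $a$ and $a'$ are not written by any cell.

An *option* of a cell is an assignment of bits to its wires, subject to three restrictions. The assignment of a gate must agree with its function. The output gate must evaluate to $1$. Names must be positive, and $e\le k$.

**Control vectors.** A *control vector* is an integer combination of formal basis vectors. The *small* basis vectors are $\mathbf t_0,\dots,\mathbf t_m$ and one vector for each wire. We write $\mathbf w$ and $\mathbf w'$ for the vectors of the wires of $a$ and $a'$. There are three further basis vectors $\mathbf s_0,\mathbf s_1,\mathbf s_2$, and we put
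$$\mu(g)=\mathbf s_0+g\,\mathbf s_1+g^2\,\mathbf s_2 .$$

Let $X=2^k$ and $M=2^{\lceil\log_2k\rceil}$. We encode a control vector $\mathbf c$ linearly as an integer $[\mathbf c]_k$. The small basis vectors have the place values $1,64M,(64M)^2,\dots$, and
$$[\mathbf s_1]_k=X,\qquad[\mathbf s_2]_k=X^3,\qquad[\mathbf s_0]_k=X^5 .$$
The window of vertex $k$ has radius
$$r_k=8MX^6u_k .$$

**Templates.** A *template* has a source, a target, a *fixed weight* and a *carried name*. The carried name is $\mathsf{nil}$ unless we say otherwise. A template of level $k$ with *control* $\mathbf c$ has fixed weight $[\mathbf c]_k\,u_k$. There are four kinds of templates of level $k$.

1. *Cell loops.* For each cell $j$ and each of its options there is a loop at $k$. Its control is $\mathbf t_j-\mathbf t_{j-1}+2X\mathbf s_0$, plus the vectors of the wires on which it writes $1$, minus those of the wires on which it reads $1$. For the power cell with option $(g'',e)$ we also subtract $2^e\mu(g'')$. A loop of a name cell carries the name that it writes.

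2. *Counting loops.* For each positive $g$ with at most $\ell_k$ bits there is a loop at $k$ that has control $\mu(g)$ and carries $g$.

3. *Ports.* For $b\in\{0,1\}$ there is an *entry* from $k+1+b$ to $k$, and an *exit* from $k$ to $k+1+b$. Their controls are
$$\mathbf{in}_b=\mathbf t_0+b\,\mathbf w,\qquad \mathbf{out}_b=-\mathbf t_m+b\,\mathbf w'-2mX\mathbf s_0 .$$

4. *Renewal edges.* There are three, defined using the ports of level $k+1$:
$$\begin{array}{ll}
k+1\to k,&\text{with fixed weight }-r_k+r_{k+3}+[\mathbf{out}_1]_{k+1}\,u_{k+1},\\
k\to k,&\text{with fixed weight }2r_k-2r_{k+3},\\
k\to k+1,&\text{with fixed weight }-r_k+r_{k+3}+[\mathbf{in}_1]_{k+1}\,u_{k+1}.
\end{array}$$

The system $S_k$ has one edge for each template of level $k$ whose carried name $g$ lies in $K_k$. The weight of this edge is the fixed weight plus $\mathrm{val}(g)$. Every edge of $S_k$ is incident to $k$, and the only edges incident to $k+2$ are its two ports.

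All place values are powers of two. By expanding names, their squares and $m$ in binary, we write each fixed weight of level $k$ as a sum of *terms* $\pm2^pu_i$, with $i\in\{k,k+1,k+3\}$ and $0\le p\le7i$. There are at most $10\ell_k$ terms: the worst case is the power cell, with at most $5\ell_k+4$.

A cell has at most $2\ell_k$ wires, so a template can be described by a string of $10\ell_k$ bits. From this string we can compute its source, target, carried name and list of terms in time polynomial in $|\mathcal W|+|\mathcal T|+\log k$.

**The checker.** Let $\mathcal V$ be a machine that accepts $(\mathcal W,\mathcal T,k,z)$ when the query $z$ passes the following tests.

- **(V1)** $\mathcal T$ does not halt within $\lfloor\log_2k\rfloor$ steps.
- **(V2)** $\tau$ describes a template of level $k+1$, as defined from $\mathcal W$ and $\mathcal T$, with source $k+1+a$ and target $k+1+a'$.
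- **(V3)** $h_1,\dots,h_n$ are the names given by (S3) for the terms of that template, padded with $\mathsf{nil}$.
- **(V4)** $\mathrm{Rule}(k,g,g',g'',e)$ holds, where $g$ is the name carried by that template.

It rejects if $k$ is too small for these definitions to make sense. The machine $\mathcal V$ reads the description of $\mathcal W$ but never runs it, and $\mathcal V$ works in polynomial time. **From now on we take $\mathcal W=\mathcal V$.**

Suppose $|\mathcal T|\le\log_2k$. Then the input of $\mathcal V$ has length polylogarithmic in $k$. So there is a constant $k_*>k_0$, independent of $\mathcal T$, such that for $k\ge k_*$ the circuit $C_k$ accepts exactly the queries that pass (V1)–(V4).

There are $O(k^{2/3})$ small basis vectors. Hence all small place values are $X^{o(1)}$, and so are $M$ and $4^{\ell_k}$. We take $k_*$ large enough that $m\le k$, and that the finitely many comparisons in this section between such quantities and powers of $X$ hold. We only consider levels
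$$k\ge k_1:=\max(k_*,2^{|\mathcal T|}).$$

### 3.2 Correctness

**Lemma 3.** *The following hold in $S_k$.*

1. *The radius $r_{k+1}$ is at most $u_k/X^2$, and so is $|\mathrm{val}(g)|$ for every carried name $g$.*
2. *Cell loops have weight at least $X^6u_k/2$. Counting loops have weight at least $X^5u_k/2$.*
3. *Ports have weight at most $r_k/3$ in absolute value. So a port links any position in $J_{k+1}$ or $J_{k+2}$ with a position in $(-r_k/2,r_k/2)$.*

*Proof.* By (S3) and (S2) we have $r_{k+1}\le2^{7(k+1)}u_{k+1}\le4^{-k}u_k$. Together with (S2), this gives the first item.

The $\mathbf s_0$-coordinate of a cell loop is at least $2X-2^k=X$, and that of a counting loop is $1$. In both cases the other coordinates contribute at most $X^{4+o(1)}$ in absolute value to the encoding. This gives the second item.

Finally, the encoded control of a port has absolute value at most $2MX^6+X$, whereas $r_k=8MX^6u_k$. ∎

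An *excursion* of $S_k$ is a path that starts and ends in $\{k+1,k+2\}$ and visits only $k$ in between. The *renewal* is the excursion made of the three renewal edges, in the order listed. Two paths, possibly of different systems, are *alike* if they have the same source, target, weight and domain. Concatenations of alike paths are alike.

The next three lemmas show that the feasible excursions of $S_k$ reproduce $S_{k+1}$.

**Lemma 4.** *The renewal of $S_k$ and the path $k+1\to k+3\to k+1$ of $S_{k+1}$ are alike. No other feasible excursion of $S_k$ uses the renewal loop.*

*Proof.* The two paths have the same weight. Start the renewal at $x\in J_{k+1}$, and put $x'=x+[\mathbf{out}_1]_{k+1}u_{k+1}$. The two positions at vertex $k$ are $-r_k+r_{k+3}+x'$ and $r_k-r_{k+3}+x'$. Both lie in $J_k$ if and only if $x'\in J_{k+3}$. So the domains agree.

On a feasible path, the renewal loop starts within $2r_{k+3}$ of $-r_k$ and ends within $2r_{k+3}$ of $r_k$. Every loop has weight greater than $2r_{k+3}$, so no loop comes directly before or after it. By Lemma 3(3), no port does either. ∎

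**Lemma 5.** *Let $\pi$ be a feasible excursion of $S_k$ other than the renewal. Then $\pi$ contains a loop, $\mathcal T$ does not halt within $\lfloor\log_2k\rfloor$ steps, and $\pi$ is alike to an edge of $S_{k+1}$.*

*Proof.* By Lemma 4, $\pi$ avoids the renewal loop. Assign the control $-8MX\mathbf s_0$ to each of the two other renewal edges. By Lemma 3, the weight of every edge of $\pi$ is then within $u_k/X^2$ of $u_k$ times its encoded control. Let $\mathbf c$ be the sum of the controls along $\pi$.

We first show that $\mathbf c=0$. The loops of $\pi$ have total weight less than $2r_k=16MX^6u_k$. So $\pi$ has at most $32M$ cell loops and at most $32MX$ counting loops. Since $\pi$ is feasible, its weight has absolute value less than $2r_{k+1}\le2u_k/X^2$. Therefore
$$|[\mathbf c]_k|\le(32MX+32M+4)/X^2<1,$$
and $[\mathbf c]_k=0$.

The small coordinates of $\mathbf c$ have absolute value at most $32M+2<64M$. Its $\mathbf s_1$- and $\mathbf s_2$-coordinates have absolute value at most $64MX\cdot4^{\ell_k}<X^2$. Thus each place value divides the next one, and the quotient exceeds the absolute value of the corresponding coordinate. Reading $[\mathbf c]_k=0$ from the least significant place upwards gives $\mathbf c=0$.

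Now let $N_j$ be the number of loops of cell $j$ in $\pi$. Let $N_0,N_{m+1}\in\{0,1\}$ be the numbers of entries and of exits. The $\mathbf t_j$-coordinate of $\mathbf c$ is $N_j-N_{j+1}$, so all these numbers are equal.

Suppose they are all $0$. Then $\pi$ consists of two renewal edges and some counting loops. Names are positive and the $\mathbf s_1$-coordinate vanishes, so there are no counting loops. The $\mathbf s_0$-coordinate is then $-16MX$, a contradiction.

So $\pi$ has an entry from some $k+1+a$, an exit to some $k+1+a'$, and exactly one option of each cell. The wire coordinates vanish, so the writer and the reader of each wire agree. Hence $a$, $a'$ and the chosen options form an accepting evaluation of $C_k$ on a query. This query passes (V1)–(V4).

Let $g_1,\dots,g_N$ be the names carried by the counting loops of $\pi$. The three remaining coordinates give
$$N=2^e,\qquad\sum_ig_i=2^eg'',\qquad\sum_ig_i^2=2^e(g'')^2 .$$
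So $\sum_i(g_i-g'')^2=0$, and all $2^e$ counting loops carry $g''$.

The names $g'$ and $g''$ are carried by edges of $S_k$, so they lie in $K_k$. By (V4) and (S1), the name $g$ carried by $\tau$ lies in $K_{k+1}$. Thus $\tau$ gives an edge of $S_{k+1}$, and by (V2) it has the same source and target as $\pi$. Since $\mathbf c=0$, the weight of $\pi$ is
$$\sum_{i=1}^n\mathrm{val}(h_i)+\mathrm{val}(g')+2^e\,\mathrm{val}(g'').$$
By (V3) and (S1), this is the fixed weight of $\tau$ plus $\mathrm{val}(g)$, which is the weight of that edge.

It remains to compare domains. Suppose that the first and last positions of $\pi$ lie in their windows. By Lemma 3(3), its first and last positions at vertex $k$ lie in $J_k$. Loops have positive weight, so all positions in between lie in $J_k$ too. Hence vertex $k$ imposes no constraint, and the domains agree. ∎

**Lemma 6.** *Suppose that $\mathcal T$ does not halt within $\lfloor\log_2k\rfloor$ steps. Then every edge of $S_{k+1}$ that is not incident to $k+3$ is alike to an excursion of $S_k$.*

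*Proof.* Let $\tau$ describe the template of the edge, and let $g\in K_{k+1}$ be its carried name. The terms of the template use only $u_{k+1}$, $u_{k+2}$ and $u_{k+4}$. By (S3), their names lie in $K_k$. By (S1), there are $g',g''\in K_k$ and $e\le k$ with $\mathrm{Rule}(k,g,g',g'',e)$. These data form a query that passes (V1)–(V4).

Take the entry from the source of the edge. Then take, for each cell, the loop given by the evaluation of $C_k$ on this query. Then take the counting loop of $g''$ exactly $2^e$ times, and finish with the exit to the target. All these edges belong to $S_k$, and their controls sum to $0$. The computation of the weight and of the domain in the proof of Lemma 5 applies unchanged. ∎

*Proof of Theorem 2.* We output $S_{k_1}$, which is computable from $\mathcal T$.

Suppose that $\mathcal T$ halts. Loops have positive weight, so a feasible path of $S_k$ has a bounded number of consecutive loops. A long feasible path therefore contains many consecutive feasible excursions. By Lemmas 4 and 5, these give a long feasible path of $S_{k+1}$. So if $S_{k+1}$ is mortal, then so is $S_k$, and it suffices to find one mortal level.

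Choose $k\ge k_1$ such that $\mathcal T$ halts within $\lfloor\log_2k\rfloor$ steps. By Lemma 5, the only excursion of $S_k$ that can be feasible is the renewal. Two consecutive renewals are alike to a path of $S_{k+1}$ that contains $k+3\to k+1\to k+3$. This is an excursion of $S_{k+1}$ without loops, so it is infeasible by Lemma 5 at level $k+1$. Hence $S_k$ is mortal.

Suppose now that $\mathcal T$ does not halt. We claim that every path of $S_{k+1}$ has the same width as some path of $S_k$. If the path starts at $k+3$, prepend the exit to $k+3$. If it ends at $k+3$, append the entry from $k+3$. By Lemma 3(3), this does not change the width. The resulting path splits into copies of $k+1\to k+3\to k+1$ and edges not incident to $k+3$. The claim follows from Lemmas 4 and 6.

The entry from $k+1$ in $S_k$ has width $2r_{k+1}$. By the claim, $S_{k_1}$ has a path of width $2r_{k+1}$ for every $k\ge k_1$. These numbers are positive, and they tend to $0$ by Lemma 3(1). So $S_{k_1}$ is pinched. ∎

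## 4 Constructing supplies

**Theorem 3.** *Both groups of Theorem 1 have a supply.*

We first reduce the theorem to a Diophantine condition, and then verify that condition for each group.

**Descents.** Put $n_0=100$ and $n_{j+1}=n_j+\lfloor n_j/100\rfloor$. Then $n_{j+1}/n_j$ is at most $1.01$ and tends to $1.01$, and $j=\Theta(\log n_j)$.

A *descent* in $G$ consists of vectors $y_j\in G^d$ and matrices $A_j\in\mathbb Z^{d\times d}$ with $y_{j+1}=A_jy_j$, for a fixed $d$ and all large $j$. Writing $\varepsilon_j$ for the first entry of $y_j$, we require the following.

- **(D1)** $\|A_j\|\le2^{n_j^2/500}$.
- **(D2)** $\varepsilon_j>0$ and $\|y_{j+1}\|\le2^{-n_j^2/7}\varepsilon_j$.
- **(D3)** The sign and any given bit of any entry of $A_j$ can be computed in space polynomial in $j$.

To verify (D3) we use a standard fact. Any bit of the sum, product or integer quotient of two integers can be computed in space logarithmic in their length [HAB02]. Consider a uniformly described arithmetic expression of depth $O(j)$ whose intermediate results have $2^{O(j)}$ bits. By recomputing bits of operands on demand, we can compute any bit of its value in space polynomial in $j$. This covers sums and products with $2^{O(j)}$ operands, arranged as balanced trees.

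### 4.1 From descents to supplies

**Proposition 7.** *If $G$ has a descent, then it has a supply.*

*Proof.* For $n_j\le k<n_{j+1}$ put
$$u_k=2^{10n_{j+1}(n_{j+1}-k)}\,\varepsilon_j,$$
and let $P_j=\lfloor n_j^2/8\rfloor$. We think of $k$ as time. The plan is to compute $y_j$ by time $n_j/2$, which leaves enough time to compute its multiples before they are needed.

**Names.** Besides $\mathsf{nil}$, each *stage* $j$ has three kinds of names. Each is coded as a positive integer whose length is polynomial in $j$.

- *Multiples.* For each sign, $0\le p\le P_j$ and $1\le i\le d$, the name $(j,\pm,p,i)$ has value $\pm2^py_j[i]$.
- *Sums.* For each sign and each $i$, expanding row $i$ of $A_j$ in binary gives
$$\pm y_{j+1}[i]=\sum_{i'\le d}\ \sum_{p\le n_j^2/500}\delta_{i',p}\,2^py_j[i'],\qquad\delta_{i',p}\in\{-1,0,1\}.$$
Place the summands at the leaves of a balanced binary tree. Each node is a name, and its value is the sum of the summands below it. The code of a node records only $j$, the sign, $i$ and its place in the tree.
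- *Facts.* By (D3), a deterministic machine computes the digit $\delta$ from the code of a leaf, in space polynomial in $j$. We may assume that it ends in a configuration $\gamma_\delta$ that depends only on $\delta$. For any two configurations $\gamma,\gamma'$ within the space bound there is a name $(j,\gamma,\gamma')$ of value $0$. This fact is *true* if the machine goes from $\gamma$ to $\gamma'$ within the space bound.

The name $\mathsf{nil}$ is always *admissible*. All names of stage $j$ are admissible at the times $k$ with $n_j/4\le k<n_j$. At the times $k$ with $n_j\le k<n_{j+1}$, the multiple $(j,\pm,p,1)$ is admissible if $2^p\varepsilon_j\le4^{-k}u_k$, which is a comparison of exponents. No other names are admissible. The names admissible at time $k$ have length polylogarithmic in $k$.

**Rules.** We let $\mathrm{Rule}(k,g,g',g'',e)$ hold when $g$ is admissible at time $k+1$ and "$g\leftarrow g'+2^eg''$" has one of the following forms. Except in the second form, $e=0$.

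1. $g\leftarrow g+\mathsf{nil}$.
2. $(j,\pm,p+e,i)\leftarrow\mathsf{nil}+2^e(j,\pm,p,i)$.
3. $(j,\gamma,\gamma')\leftarrow\mathsf{nil}+\mathsf{nil}$, if $\gamma'$ is $\gamma$ or its successor.
4. $(j,\gamma,\gamma'')\leftarrow(j,\gamma,\gamma')+(j,\gamma',\gamma'')$.
5. A leaf with indices $(i',p)$ is obtained as $(j,\gamma,\gamma_\delta)+g''$. Here $\gamma$ is the initial configuration for this leaf, and $g''$ is the multiple of value $\delta2^py_j[i']$, or $\mathsf{nil}$ if $\delta=0$.
6. An inner node is obtained as the sum of its two children.
7. $(j+1,\pm,0,i)\leftarrow g'+\mathsf{nil}$, where $g'$ is the root of the tree for $\pm y_{j+1}[i]$.

This relation is decidable in polynomial time. Choose $k_0$ so large that the descent is defined, and the estimates below hold, for all $j$ with $n_{j+1}>k_0$. Let $K_{k_0}$ consist of all names admissible at time $k_0$, except the false facts. Define the later sets $K_k$ by the rules.

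Only true facts are ever derived. So every rule that is applied respects values, and (S1) holds. By rule 1, a name that is present stays present as long as it is admissible.

**Condition (S2).** Let $n_j\le k<n_{j+1}$. For the names of stage $j$, the bound is part of admissibility. Every other admissible name, apart from $\mathsf{nil}$, belongs to a stage $j'>j$. We have $P_{j'}\le n_{j'-1}^2/7$, so by (D2) the absolute value of its value is at most
$$2^{P_{j'}}\|y_{j'}\|\le\varepsilon_{j'-1}\le\varepsilon_j\le4^{-k}u_k .$$

**Condition (S3).** A stage with $n_j/4\le k_0<n_j$ has all its multiples and sums present from the start. Call stage $j$ *new* if $n_j/4>k_0$, and put $t_j=\lceil n_j/2\rceil$. We claim that for every new stage $j$, the set $K_{t_j}$ contains all true facts of stage $j$ and all multiples $(j,\pm,0,i)$.

Rule 4 doubles the length of the known computations in each round, as in Savitch's theorem [Sav70]. So all true facts are present a number of rounds polynomial in $j$ after time $n_j/4$, hence before time $t_j$.

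For the multiples we use induction. The first new stage receives them by rule 7, since the roots of the previous stage are present from the start. Suppose the claim holds for $j$. From time $t_j$ on, rule 2 can raise $p$ by any amount up to $t_j$ in one round. So the multiples with $p\le n_j^2/500$ are present after $n_j/250+1$ rounds. Rules 5–7 produce the names $(j+1,\pm,0,i)$ in $O(j)$ further rounds. Since $t_{j+1}-t_j\ge n_j/200-2$ and $t_{j+1}<n_j$, the claim holds for $j+1$.

In the same way, all multiples of a new stage $j$ are present by time $t_j+n_j/4+1\le n_j-4$. Consequently, all multiples of stage $j$ lie in $K_k$ whenever $\max(k_0,n_j-4)\le k<n_j$.

Now let $k<i\le k+4$ and $p\le7i$, and let $j$ satisfy $n_j\le i<n_{j+1}$. Then $2^pu_i=2^{p'}\varepsilon_j$, where
$$p'\le10n_{j+1}(n_{j+1}-n_j)+7n_{j+1}\le P_j .$$
The required names are $(j,\pm,p',1)$, and they are computable in polynomial time. If $k<n_j$, we have just seen that they lie in $K_k$. Otherwise, for all $k'$ with $n_j\le k'\le k$,
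$$2^pu_i\le2^{7i-10n_{j+1}}u_{k'}\le4^{-k'}u_{k'} .$$
So these names are admissible from time $\max(k_0,n_j-1)$ up to time $k$. They are present at the first of these times, so they lie in $K_k$. ∎

### 4.2 Algebraic weights

**Proposition 8.** *If $\theta$ is a real algebraic integer of degree $d\ge100$, then $\mathbb Z[\theta]$ has a descent.*

*Proof.* Let $y=(1,\theta,\dots,\theta^{d-1})$. The $(N+1)^d$ combinations of its entries with coefficients in $\{0,\dots,N\}$ are distinct, and they lie in an interval of length $O(N)$. Subtracting two neighbours gives an element $\lambda>0$ with $\lambda=O(N^{1-d})$, whose coefficients are at most $N$ in absolute value.

We have $\lambda y=Ay$ for an integer matrix $A$ with $\|A\|=O(N)$. For $N$ large there is therefore a positive integer $h$ with $d\|A\|\le2^h$ and $\lambda\le2^{-90h}$.

Put $m_j=\lfloor n_j^2/(500h)\rfloor$, $A_j=A^{m_j}$ and $y_0=y$. Then $\|A_j\|\le2^{hm_j}$, which gives (D1). Moreover $y_j=\varepsilon_jy$ with $\varepsilon_j>0$, and
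$$\|y_{j+1}\|=\lambda^{m_j}\|y\|\,\varepsilon_j\le2^{-0.18n_j^2+O(1)}\varepsilon_j ,$$
which gives (D2) for large $j$. Repeated squaring computes $A_j$ in depth $O(j)$, which gives (D3). ∎

### 4.3 Logarithmic weights

**Proposition 9.** *Let $D=200$, and let $q=2^h$ for a sufficiently large fixed $h$. Then the group generated by the numbers $\omega_i=\ln(1+i/q)$, for $1\le i\le D$, has a descent.*

In this subsection we assume $q\ge2D$ and $n\ge h$, so that $q\le2^n$. The constants in $O(\cdot)$ do not depend on $h$, except in the verification of (D3). We put $\omega=(1,\omega_1,\dots,\omega_D)^{\mathsf T}$.

**Lemma 10.** *There are invertible integer matrices $H_n$ of size $D+1$ with*
$$\|H_n\|\le q^n2^{O(n)}\qquad\text{and}\qquad\|H_n\omega\|\le q^{-Dn}2^{O(n)} .$$

Here invertible means over $\mathbb Q$.

*Proof.* Let $P(x)=\prod_{i=0}^D(x+q+i)$. For $0\le s\le D$, consider the partial fraction expansion
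$$F_s(x)=\frac{x^{n+s}}{P(x)^{n+1}}=\sum_{i=0}^D\sum_{m=1}^{n+1}\frac{c_{i,m}}{(x+q+i)^m}.$$
For $x\ge0$ we have $0\le F_s(x)\le(x+q)^{-Dn-1}$. Hence $\int_0^\infty F_s\le q^{-Dn}$ and $\sum_ic_{i,1}=0$. Integration gives
$$\int_0^\infty F_s=\sum_{i=0}^D\sum_{m=2}^{n+1}\frac{c_{i,m}}{(m-1)(q+i)^{m-1}}-\sum_{i=1}^Dc_{i,1}\,\omega_i .\tag{3}$$

The number $c_{i,m}$ is the coefficient of $t^{n+1-m}$ in
$$(t-q-i)^{n+s}\prod_{i'\ne i}(t+i'-i)^{-n-1}.\tag{4}$$
Up to degree $n+1-m$, the coefficients of the first factor are integers divisible by $(q+i)^{m-1}$, of size at most $q^n2^{O(n)}$. The other factors expand as
$$(t+\delta)^{-n-1}=\sum_{b\ge0}(-1)^b\binom{n+b}{b}\delta^{-n-1-b}\,t^b .$$
The number $\prod_{i'\ne i}|i'-i|=i!\,(D-i)!$ divides $D!$. So, up to degree $n$, the coefficients of the product of these factors have size at most $2^{O(n)}$ and denominators dividing $D!^{2n+1}$.

It follows that $L_n=D!^{2n+1}\operatorname{lcm}(1,\dots,n)=2^{O(n)}$ clears all denominators in (3). Let row $s$ of $H_n$ be $L_n$ times the list of coefficients of $1,\omega_1,\dots,\omega_D$ in (3). Both bounds follow.

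Suppose that a non-trivial rational combination of the rows vanishes. Let $F$ be the same combination of $F_0,\dots,F_D$, which is not zero. All residues of $F$ vanish, so
$$\Phi(x)=-\int_x^\infty F=\frac{R(x)}{P(x)^n}$$
for a non-zero polynomial $R$. The first column gives $\Phi(0)=0$. Since $\Phi'=F$ vanishes to order at least $n$ at $0$, the monomial $x^{n+1}$ divides $R$. Thus $\deg R-\deg P^n\ge1-Dn$. But $F(x)=O(x^{-Dn-1})$ at infinity, so $\Phi(x)=O(x^{-Dn})$. This is a contradiction. ∎

*Proof of Proposition 9.* Put $z_n=H_n\omega$ and $\Delta_n=\det H_n$. Replacing the first column of $H_n$ by $z_n$ does not change the determinant. Hence
$$1\le|\Delta_n|\le q^{-Dn}q^{Dn}2^{O(n)}=2^{O(n)} .$$

For $n\le n'\le2n$, the integer matrix $\Theta=H_{n'}\operatorname{adj}(H_n)$ satisfies $\Theta H_n=\Delta_nH_{n'}$. Each of its entries is the determinant of $H_n$ with one row replaced by a row of $H_{n'}$. Apply the same column operation to this determinant. Each term of its expansion then has one factor from $z_n$ or $z_{n'}$, and $D$ further factors, of which at most one comes from $H_{n'}$. Therefore
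$$\|\Theta\|\le q^{n'-n}\,2^{O(n)}.\tag{5}$$

The entries of $z_n$ involve the number $1$, which we must eliminate. Let $v_n$ be the first column of $H_n$, and let $f=(1,0,\dots,0)^{\mathsf T}$. Consider the antisymmetric matrix
$$Y_n=z_nv_n^{\mathsf T}-v_nz_n^{\mathsf T}=H_n(\omega f^{\mathsf T}-f\omega^{\mathsf T})H_n^{\mathsf T}.$$
Its entries are integer combinations of $\omega_1,\dots,\omega_D$ alone, and $\Theta Y_n\Theta^{\mathsf T}=\Delta_n^2\,Y_{n'}$. We claim that
$$q^{-(D-1)n}2^{-O(n)}\le\|Y_n\|\le q^{-(D-1)n}2^{O(n)}.\tag{6}$$

The upper bound follows from Lemma 10. For the lower bound, replace the second column of $H_n$ by $z_n$. The determinant becomes $\omega_1\Delta_n$, whose absolute value is at least $1/(2q)\ge2^{-n-1}$. The $2\times2$ minors of the first two columns are entries of $Y_n$. Laplace expansion along these two columns therefore bounds the determinant by $\|Y_n\|\,q^{(D-1)n}2^{O(n)}$. This proves (6).

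Now put $m_j=\lfloor n_j^2/(25h)\rfloor$. The ratio $m_{j+1}/m_j$ tends to $1.0201$. So for all $j$ from some $j_0$ on we have $m_j\ge h$ and
$$0.02\,m_j\le m_{j+1}-m_j\le0.021\,m_j .$$
Let $\Theta_j$ be the matrix $\Theta$ for $n=m_j$ and $n'=m_{j+1}$. Define
$$Z_j=\Big(\prod_{j_0\le i<j}\Delta_{m_i}^2\Big)Y_{m_j},\qquad\text{so that}\qquad Z_{j+1}=\Theta_jZ_j\Theta_j^{\mathsf T}.$$
Fix $h$ large enough to absorb the constants in (5), in (6) and in the bound on $\Delta_n$. Then, for large $j$,
$$\|\Theta_j\|^2\le2^{0.042hm_j+O(m_j)}\le2^{hm_j/20}\le2^{n_j^2/500},\tag{7}$$
$$\frac{\|Z_{j+1}\|}{\|Z_j\|}\le2^{-3.98hm_j+O(m_j)}\le2^{-3.9hm_j}\le\tfrac12\,2^{-n_j^2/7}.\tag{8}$$

We still have to select a large positive entry of $Z_j$. In $Y_{m_j}$, replace each $\omega_i$ by the first $m_j^2$ terms of its Taylor series. By (6), the error is less than $\|Y_{m_j}\|/4$ for large $j$. Select the first position at which the resulting rational matrix is maximal, and let $\varepsilon_j$ be the entry of $Z_j$ at that position. By antisymmetry, $\varepsilon_j\ge\|Z_j\|/2>0$.

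Let $y_j$ consist of $\varepsilon_j$ followed by all entries of $Z_j$. Each entry of $y_{j+1}$ is an integer combination of the entries of $Z_j$, and each coefficient is a product of two entries of $\Theta_j$. These coefficients define $A_j$. Then (7) gives (D1), and (8) gives (D2).

For (D3), recall that $D$ and $h$ are now constants and that $m_j=2^{O(j)}$. By (4), each $c_{i,m}$ is a sum of polynomially many (in $n$) products of binomial coefficients and powers. Binomial coefficients are quotients of factorials, and $\operatorname{lcm}(1,\dots,n)$ is the product, over the primes up to $n$, of their largest powers not exceeding $n$. So $H_{m_j}$, $\Theta_j$ and the selected positions are given by a bounded nesting of sums and products with $2^{O(j)}$ operands, quotients and comparisons. All numerators and denominators have $2^{O(j)}$ bits. This gives (D3). ∎

*Proof of Theorem 3.* Combine Proposition 7 with Proposition 8 in case (a), and with Proposition 9 in case (b). ∎

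## 5 Undecidability of determinizability

*Proof of Theorem 1.* By Theorems 2 and 3, we can compute from $\mathcal T$ an interval system over $G$ that is mortal if $\mathcal T$ halts and pinched otherwise. Proposition 2 turns it into a clamp automaton $\mathcal N$, which has finitely many offsets exactly when $\mathcal T$ halts. We conclude by Lemma 1. ∎

In case (b), all weights lie in the fixed finitely generated group of Proposition 9. The same automata settle several neighbouring problems.

**Corollary 11.** *Over either group of Theorem 1, the following problems are undecidable.*

1. *Given a two-state automaton and $k\in\mathbb N$, is it $k$-delay determinizable?*
2. *Does Mohri's algorithm terminate on a given two-state min-plus automaton with non-negative weights?*
3. *Does a given finite set of $2\times2$ matrices have finitely many max-plus products, up to adding a constant to all entries?*
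4. *Is a given automaton over a two-letter alphabet, with any number of states, determinizable?*

*Moreover, no computable function of a determinizable two-state automaton bounds the number of states of its smallest deterministic equivalent.*

*Proof.* Let $\mathcal N$ be the automaton of Theorem 1.

(1) Take $k\ge B$ and apply Lemma 1.

(2) Negate all weights, and add a common constant to make them non-negative. Mohri's algorithm [Moh97] creates one state for each reachable weight vector, up to an additive constant. That is one state for each offset.

(3) Take the weight matrices of $\mathcal N$. If there are finitely many products up to constants, then there are finitely many offsets, so $\mathcal T$ halts. Conversely, suppose $\mathcal T$ halts. By the proof of Proposition 2, there is an $L$ such that every product of $L$ matrices acts on offsets as a constant map. Such a product has entries of the form $a_i+b_j$. So a product of at least $2L$ matrices is determined, up to a constant, by its first $L$ and last $L$ factors.

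(4) Code the letters by binary words of equal length. Replace each state by a copy of the code tree, with only the root initial and final, and put the weight on the last bit of each code word. A deterministic equivalent of either automaton yields one of the other.

Finally, by (2) in Section 2, a deterministic equivalent of $\mathcal N$ has at least one state for each offset. Given a computable bound on its size, we could enumerate offsets until their set is closed under all letters or exceeds the bound. This would decide whether $\mathcal T$ halts. ∎

**Corollary 12.** *Determinizability is undecidable for two-state automata over the Viterbi semiring $(\mathbb Q\cap[0,1],\max,\times)$, even if the weights leaving each state sum to $1$.*

*Proof.* Exponentiate the weights of the automaton from case (b). Multiply all of them by a small positive rational, so that the weights leaving state $i$ sum to $1-p_i$ with $p_i>0$. Add one new letter, with weight $p_i/2$ from state $i$ to each of the two states.

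In logarithmic terms, the scaling changes neither (1) nor (2). The new letter resets the offset to its initial value $0$. So the set of offsets is unchanged, and the proof of Lemma 1 applies. The deterministic automaton built there has rational weights in $[0,1]$, because the value of a word cannot increase when a letter is appended. ∎

## 6 Further research directions

Determinizability is decidable when the weights generate a cyclic group [AAS25], and we have shown it undecidable for certain groups of finite rank. We have not tried to optimize the constants $100$ and $200$. Our method does, however, need groups of fairly large rank, because it uses very small linear forms with moderate coefficients. It says nothing about $\mathbb Z[\sqrt2]$, or about probabilities of the form $2^a3^b$. Is the problem undecidable over every non-cyclic group of weights, perhaps with more states?

Our two-state automata have large alphabets, and our two-letter automata have many states. We do not know what happens when both parameters are small.

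Finally, our automata are exponentially ambiguous, while the finitely ambiguous case is decidable over the reals [KLMP04]. It would be useful to find conditions on the weights, met by probabilistic models in practice, under which determinizability becomes decidable without any bound on ambiguity.
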